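\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{WHEELING}{Wheeling Theorem}
\newtheorem*{WHEELS}{Wheels Theorem}

\begin{document}

\title{Wheeling and Wheels from the first and last letters of a word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the Wheeling and Wheels theorems of Bar-Natan,
Le and Thurston. Wheeling follows, by integration by parts, from the two
Kashiwara--Vergne equations in their metrized form. The first equation
is solvable for trivial reasons, and it turns out that the second is the
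image of the first under one explicit linear map, which sorts words by
their first and last letters. No associators, integrals or cohomology
are involved. The Wheels formula for the Kontsevich integral of the
unknot is then obtained from a single cable, the $(2,1)$ cable of the
unknot.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Duflo isomorphism}
Let $\frakg$ be a finite-dimensional Lie algebra in characteristic zero.
Symmetrization $\chi\colon S(\frakg)\to U(\frakg)$ identifies the
invariants on the two sides as vector spaces, but it does not respect
their products. Duflo \cite{Du} showed that the defect disappears if one
first applies the constant coefficient differential operator with symbol
\[
 j^{1/2}(x)=\exp\tr\ell(\ad x),\qquad
 \ell(v)=\frac12\log\frac{\sinh(v/2)}{v/2}=\sum_{n\ge1}b_{2n}v^{2n}.
\]
Kashiwara and Vergne \cite{KV} reduced this theorem to finding two Lie
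series $A(x,y)$ and $B(x,y)$ that satisfy two equations. The first
equation concerns the Campbell--Hausdorff series and is easy to solve.
The second prescribes a divergence, and is where the difficulty lies.

\subsection{Two elementary observations}
Our proofs rest on the following observations.

\begin{itemize}
\item \emph{First and last letters.} For a series $w$ in noncommuting
variables $x,y$, let $w^{xy}$ be the part made of words that begin with
$x$ and end with $y$, and likewise $w^{xx}$ and $w^{yy}$. Put
\[
 \tau(w)=\tr\left(\frac{w^{xx}}{e^x-1}+\frac{w^{yy}}{e^y-1}-w^{xy}\right).
\]
If traces can be read backwards as well as forwards, as they can for a
Lie algebra with an invariant metric, then $\tau$ carries the first
Kashiwara--Vergne equation to the second, term by term.

\item \emph{One cable is enough.} The closure of a single crossing on
two strands is an unknot. This gives an equation with only one solution,
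the Kontsevich integral of the unknot. For the expected answer, the two
sides of the equation are $W(1,2)$ and $W(2,1)$, up to a common factor,
where $W$ is symmetric by its definition.
\end{itemize}

\subsection{Wheels and wheeling: the theorems}
For Jacobi diagrams, the roles of $S(\frakg)^\frakg$ and
$U(\frakg)^\frakg$ are played by algebras $\cB$ and $\cA$, recalled in
Section~\ref{sec:prelim}. The role of $j^{1/2}$ is played by
\[
 \Omega=\exp\sum_{n\ge1}b_{2n}\omega_{2n}\in\cB,
\]
where the wheel $\omega_{2n}$ is a cycle with $2n$ legs. The following
two statements were conjectured in \cite{BGRT} (the first also by
Deligne \cite{De}) and are the main results of \cite{BLT}.

\begin{WHEELING}
$\Upsilon=\chi\circ\partial_\Omega$ is an isomorphism of algebras from
$\cB$ to $\cA$.
\end{WHEELING}

\begin{WHEELS}
The framed Kontsevich integral of the zero-framed unknot equals
$\chi(\Omega)$.
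\end{WHEELS}

Our proof of Wheeling takes two facts from outside: $\log(e^xe^y)$ is a
Lie series, and $\chi$ is a linear isomorphism. The proof of Wheels also
uses the basic properties of the Kontsevich integral listed in
Section~\ref{sec:cable}. No result of \cite{BLT} is assumed.

Several proofs of Wheeling are known. The one in \cite{BLT} uses the
Kontsevich integral of the Hopf link and its behaviour under doubling,
and then a computation in $\mathfrak{sl}_2$ to identify the
coefficients. Another comes from deformation quantization \cite{Ko,HV}.
Kricker \cite{Kr1,Kr2} gave a combinatorial proof, in two papers, based
on the noncommutative Weil algebra of Alekseev and Meinrenken
\cite{AM1}.

Closest to the present paper is the work on the Kashiwara--Vergne
equations for metrized Lie algebras. Vergne \cite{Ve} and Alekseev and
Meinrenken \cite{AM2} found particular solutions. Alekseev and Torossian
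\cite{AT} then proved that \emph{every} solution of the first equation
solves the metrized second equation; Proposition~\ref{prop:KV} below is
their theorem. Their proof uses Drinfeld's description of the
derivations that kill $x_1+\dots+x_n$, transports it by an automorphism
using the cocycle property of the divergence, derives a cocycle
equation in three variables, solves that equation, and identifies the
remaining unknown function by expanding the Campbell--Hausdorff series
to second order in $y$. Here all five steps are replaced by evaluating
$\tau$ in Lemmas~\ref{lem:log} and~\ref{lem:conj}.

For Wheels, the argument of \cite{BLT} uses the $n$-fold connected
cables for all $n$, a bound on numbers of legs, and a specialization to
$n=0$. We need only $n=2$.

\subsection{Plan}
Section~\ref{sec:prelim} sets up a dictionary between words and
diagrams. Section~\ref{sec:letters} contains the computation with
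$\tau$. Wheeling is proved in Section~\ref{sec:wheeling}, and Wheels in
Section~\ref{sec:wheels}.

\subsection{Acknowledgement of sources}
Section~\ref{sec:wheeling} is the argument of Kashiwara and Vergne
\cite{KV}, written for Jacobi diagrams; for oriented diagrams, compare
\cite{BD}. The use of word reversal to control a divergence occurs in
\cite{AT}, in an argument credited there to Vergne. The map $\tau$ is a
piece of Fox calculus in the spirit of Turaev's intersection and
self-intersection operations \cite{Tu,Ma}. The connection between those
operations and the Kashiwara--Vergne problem, including the even part of
the Duflo function, is due to Alekseev, Kawazumi, Kuno and Naef
\cite{AKKN}. The idea of cabling the unknot comes from \cite{BLT}, as do
the statements of Lemmas~\ref{lem:eigen} and~\ref{lem:cable}. Related
computations with Gaussians appear in \cite{BLT,BL}. The contribution of
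this paper is the direct proof in Section~\ref{sec:letters} and the
symmetry argument in Section~\ref{sec:symmetry}.

\section{Preliminaries on diagrams and words}\label{sec:prelim}

We work over $\QQ$. All graded spaces are completed, and all linear maps
are continuous.

\subsection{Jacobi diagrams}
Our conventions are the usual ones \cite{BN}. The space $\cB$ is spanned
by vertex-oriented uni-trivalent graphs modulo the AS and IHX relations,
and its product is disjoint union. In $\cA$ the legs lie on an oriented
interval, the STU relation is imposed as well, and the product is
concatenation. The degree is half the number of vertices. In both spaces
we allow \emph{vacuum components}, that is, components without legs.
The map $\chi\colon\cB\to\cA$ averages over the orders in which the legs
can be placed on the interval. It is a linear isomorphism
\cite[Theorem~8]{BN}.

We also use diagrams with free legs labeled $x$ or $y$. A label such as
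$px+y$ is expanded multilinearly. We write $\langle\cdot,\cdot\rangle_y$
for the sum over all bijective gluings of the $y$-legs of one diagram to
the $y$-legs of another; the sum is empty if their numbers differ. An
element $P$ of $\cB$ is written $P(x)$ or $P(y)$ according to the label
given to its legs, and a diagram with only $x$-legs and no interval is
regarded as an element of $\cB$. In this notation
\[
 \partial_DP=\langle D(y),P(x+y)\rangle_y ,
\]
which glues all legs of $D$ to some legs of $P$. In every gluing below,
one of the two sides has no strut (an edge joining two free legs), so
circles without vertices never arise. The operator $\partial_\Omega$
preserves degree, and its inverse is $\partial_{\Omega^{-1}}$.

We will use the standard \emph{invariance} property: if a new edge is
attached in turn to each leg of a uni-trivalent graph, always on the
same side as seen from that leg, the resulting diagrams add up to zero.
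To see this, attach the new edge next to every trivalent vertex in all
three ways. The three terms at a vertex cancel by IHX, and the two terms
on an internal edge cancel by AS. What remains are the terms at the
legs, except for those on struts, which cancel in pairs by AS.

\subsection{Words and cyclic words}
Let $R=\QQ\langle\!\langle x,y\rangle\!\rangle$. Let $R_+$ consist of
the series without constant term, and $L\subset R_+$ of the Lie series.
Let $w\mapsto w^*$ be the anti-automorphism with $x^*=-x$ and $y^*=-y$,
so that $A^*=-A$ for $A\in L$. Let $\tr\colon R\to T$ be the quotient by
the linear relations
\[
 \tr(vw)=\tr(wv),\qquad \tr(w^*)=\tr(w),\qquad \tr(1)=0 .
\]
In particular $\tr A=0$ for $A\in L$.

For $w\in R_+$, we denote by $w^{x\bullet}$ the part of $w$ made of
words beginning with $x$, by $w^{\bullet x}$ the part made of words
ending with $x$, and by $w^{xy}$ the part made of words beginning with
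$x$ and ending with $y$; similarly for the other letters. The one-letter
word $x$ both begins and ends with $x$.

\subsection{From words to diagrams}\label{sec:dictionary}
Let $\cW=S(T)\otimes R$, graded by the number of letters. We draw a word
as an interval carrying one labeled leg for each letter, the trace of a
word as a wheel carrying one labeled leg for each letter, and a product
of traces as a disjoint union. This respects the relations in $T$, since
reversing a wheel with $n$ legs changes the orientation at $n$ vertices.
Thus every element of $\cW$ gives a combination of diagrams.

A Lie monomial is also a rooted tree with labeled leaves. By STU and
IHX, inserting it into a word or a cyclic word amounts to attaching the
root of the tree at that place. For $w\in L$ put
\[
 \Omega(w)=\exp\tr\ell(w)\in\cW .
\]
For $w$ linear in $x$ and $y$ this agrees with the notation above.
Directly from the definitions,
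\begin{equation}\label{eq:upsilon}
 \chi(P)=\langle P(x),e^x\rangle_x,\qquad
 \Upsilon(P)=\langle P(x),\Omega(x)e^x\rangle_x .
\end{equation}

\section{First and last letters}\label{sec:letters}

Set $X=e^x$, $Y=e^y$, $z=\log(XY)$ and $\beta(v)=v/(e^v-1)$, and
abbreviate
\[
 \xi=X-1,\qquad \bar\xi=X^{-1}-1,\qquad
 \eta=Y-1,\qquad \bar\eta=Y^{-1}-1 .
\]

\subsection{The map $\tau$}
Define $\tau\colon R_+\to T$ by
\[
 \tau(w)=\tr\bigl(w^{xx}/\xi+w^{yy}/\eta-w^{xy}\bigr).
\]
Here $w^{xx}/\xi$ is obtained by replacing the last letter $x$ of each
word by $\beta(x)$. Replacing the first letter instead gives the same
trace, so we may divide on either side. The same holds for
$w^{yy}/\eta$.

\begin{lemma}\label{lem:log}
We have $\tau(x)=\tr\beta(x)$, $\tau(y)=\tr\beta(y)$ and
$\tau(\log(YX))=\tr\beta(z)$.
\end{lemma}

\begin{proof}
The first two equalities are the definition. For the third, put
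$g=YX-1$ and write $\log(YX)=g+ghg$, where $h$ is a power series in $g$.
Since $g=\xi+\eta+\eta\xi$, we have $\tau(g)=2\tr(1)=0$. Next,
\[
 g=(\eta-\bar\xi)X=Y(\xi-\bar\eta),\qquad\text{so}\qquad
 ghg=(\eta-\bar\xi)\,k\,(\xi-\bar\eta),\quad k=XhY .
\]
The $xx$, $yy$ and $xy$ parts of this product are $-\bar\xi k\xi$,
$-\eta k\bar\eta$ and $\bar\xi k\bar\eta$. Therefore
\[
 \tau(ghg)=-\tr\bigl(k(\bar\xi+\bar\eta+\bar\eta\bar\xi)\bigr)
 =\tr\bigl(XhY(1-Y^{-1}X^{-1})\bigr)=\tr(hg).
\]
Finally, $1+hg=\beta(\log(YX))$, which is conjugate to $\beta(z)$.
\end{proof}

\begin{lemma}\label{lem:conj}
For $A,B\in L$ we have
\[
 \tau(A-X^{-1}AX)=2\tr A^{\bullet x},\qquad
 \tau(YBY^{-1}-B)=2\tr B^{\bullet y}.
\]
\end{lemma}

\begin{proof}
Expand $X^{-1}AX-A=A\xi+\bar\xi A\xi+\bar\xi A$. Using
$\bar\xi=-\xi X^{-1}$ for the last term, we find
\[
 \tau(A\xi)=\tr A^{x\bullet},\qquad
 \tau(\bar\xi A\xi)=\tr(\bar\xi A),\qquad
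 \tau(\bar\xi A)=-\tr\bigl(X^{-1}A^{\bullet x}+\bar\xi A^{\bullet y}\bigr).
\]
As $A=A^{\bullet x}+A^{\bullet y}$, the sum is
$\tr(A^{x\bullet}-A^{\bullet x})$. In the same way
$YBY^{-1}-B=\eta B+\eta B\bar\eta+B\bar\eta$, and
\[
 \tau(\eta B)=\tr B^{\bullet y},\qquad
 \tau(\eta B\bar\eta)=\tr(B\bar\eta),\qquad
 \tau(B\bar\eta)=-\tr\bigl(B^{y\bullet}Y^{-1}+B^{x\bullet}\bar\eta\bigr),
\]
with sum $\tr(B^{\bullet y}-B^{y\bullet})$. To finish, note that
$A^*=-A$ gives $(A^{\bullet x})^*=-A^{x\bullet}$, so that
$\tr A^{x\bullet}=-\tr A^{\bullet x}$. Likewise
$\tr B^{y\bullet}=-\tr B^{\bullet y}$.
\end{proof}

\subsection{The Kashiwara--Vergne equations}

\begin{proposition}\label{prop:KV}
There are $A,B\in L$ such that
\begin{equation}\label{eq:KV1}
 (A-X^{-1}AX)+(YBY^{-1}-B)=x+y-\log(YX).
\end{equation}
Any such pair also satisfies
\begin{equation}\label{eq:KV2}
 \tr(A^{\bullet x}+B^{\bullet y})
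 =\tfrac12\tr\bigl(\beta(x)+\beta(y)-\beta(z)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The right side of \eqref{eq:KV1} is a Lie series with no linear term, so
it lies in $[x,L]+[y,L]$. The left side is
$(1-e^{-\ad x})A+(e^{\ad y}-1)B$, and these two operators are $\ad x$
and $\ad y$ times invertible operators on $L$. Hence a solution exists.
Applying $\tau$ to \eqref{eq:KV1} gives twice \eqref{eq:KV2}.
\end{proof}

\section{The Wheeling Theorem}\label{sec:wheeling}

\begin{theorem}[Wheeling]\label{thm:wheeling}
$\Upsilon=\chi\circ\partial_\Omega\colon\cB\to\cA$ is an isomorphism of
algebras.
\end{theorem}

\subsection{Integration by parts}
Given any $A,B\in L$, let $u$ be the derivation of $R$ with
$u(x)=[x,A]$ and $u(y)=[y,B]$, and let
$\delta=\tr(A^{\bullet x}+B^{\bullet y})$. Since $u$ commutes with $*$,
it acts on $T$, and hence on $\cW$ as a derivation. We call
\[
 u(H)+\delta H\qquad(H\in\cW)
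\]
a \emph{divergence}. We write $K\equiv K'$ if every homogeneous part of
$K-K'$ is a linear combination of divergences. A divergence is
$\equiv0$, as one sees by splitting $A$, $B$ and $H$ into homogeneous
parts. The map $\cW\to S(T)$ that takes the constant term in $R$ sends
the divergence of $H$ to the divergence of the image of $H$.

\begin{lemma}\label{lem:parts}
Let $K\equiv0$ and $P,Q\in\cB$.
\begin{enumerate}
\item[(a)] Gluing $P$ to the $x$-legs of $K$ and $Q$ to its $y$-legs
gives $0$ in $\cA$.
\item[(b)] If $K\in S(T)$, then $\langle Q(y),K\rangle_y=0$ in $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity we may take $K=u(H)+\delta H$, where $H$ is a monomial (in
$S(T)$ for part (b)), one of $A,B$ is a Lie monomial, and the other is
zero. Suppose $B=0$. Draw the tree $A$ next to $H$, with its root loose.
We claim that $K$ is the sum, over all $x$-legs of this picture, of the
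result of attaching the root to that leg so as to replace $x$ by
$[x,\text{root}]$.

The legs of $H$ contribute $u(H)$, by Section~\ref{sec:dictionary}. For
an $x$-leaf of $A$, the path from the root to that leaf writes $A$ as
$\pm\ad c_1\cdots\ad c_m(x)$, where the $c_i$ are the side branches.
Attaching the root there closes the path into the wheel
$\pm\tr(c_1\cdots c_mx)$. The sum of $\pm c_1\cdots c_mx$ over the
$x$-leaves is $A^{\bullet x}$, by induction from
\[
 [A_1,A_2]^{\bullet x}=A_1A_2^{\bullet x}-A_2A_1^{\bullet x}.
\]
So the leaves of $A$ contribute $\delta H$, and the claim holds.

Once $P$ is glued in, the root is being attached in turn to each leg of
$P$, and the sum vanishes by invariance. When $A=0$, the same argument
applies to the $y$-legs and $Q$. This proves (a), and also (b) when
$A=0$.

For (b) with $B=0$, first glue in $Q$. This gives graphs whose legs are
the $x$-legs and the root. Apply invariance to such a graph, and join
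the free end of the new edge to the root. The term in which the new edge
was attached to the root itself contains a loop at a vertex, so it is
zero by AS. The other terms therefore add up to zero, and they give
$\langle Q(y),K\rangle_y$.
\end{proof}

\subsection{The basic congruence}

\begin{proposition}\label{prop:main}
$\Omega(x)\Omega(y)\,e^xe^y\equiv\Omega(x+y)\,e^{x+y}$.
\end{proposition}

\begin{proof}
Take $A,B$ from Proposition~\ref{prop:KV}, with the corresponding $u$
and $\delta$. Let $E$ be the derivation that counts letters. We have
$E(XY)=X(x+y)Y$. Also $u(X)=[X,A]$ and $u(Y)=[Y,B]$, so by
\eqref{eq:KV1}
\[
 u(XY)=X\bigl(x+y-\log(YX)\bigr)Y .
\]
Subtracting, $(E-u)e^z=X\log(YX)Y=ze^z$. This commutes with $e^z$, so
the ordinary chain rule applies and gives
\begin{equation}\label{eq:euler}
 (E-u)z=z .
\end{equation}

Put $\rho=\Omega(x)\Omega(y)\Omega(z)^{-1}$. The derivation $u$ kills
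$\tr\ell(x)$ and $\tr\ell(y)$, because it turns them into traces of
commutators. Moreover $v\ell'(v)=\frac12(\beta(v)-1+v/2)$, and constants
and Lie series have trace zero. So \eqref{eq:euler} and \eqref{eq:KV2}
give
\begin{equation}\label{eq:rho}
 (E-u)\log\rho=\tr\bigl(x\ell'(x)+y\ell'(y)-z\ell'(z)\bigr)=\delta .
\end{equation}

Write $\Omega(w)e^w=\sum_nF_n(w)$, with $F_n$ homogeneous of degree $n$
in $w$, and set $H_n=\rho F_n(z)$. By \eqref{eq:euler} and
\eqref{eq:rho} we have $(E-u)H_n=(n+\delta)H_n$, that is,
\[
 (E-n)H_n=u(H_n)+\delta H_n\equiv0 .
\]
Hence each homogeneous part of $H_n$ of degree other than $n$ is
$\equiv0$. The part of degree $n$ is $F_n(x+y)$. Summing over $n$ gives
$\rho\,\Omega(z)e^z\equiv\Omega(x+y)e^{x+y}$, as required.
\end{proof}

\subsection{Proof of the Wheeling theorem}
Glue $P$ to the $x$-legs and $Q$ to the $y$-legs on both sides of
Proposition~\ref{prop:main}. By \eqref{eq:upsilon}, the left side
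becomes $\Upsilon(P)\Upsilon(Q)$. The right side becomes
$\Upsilon(P\sqcup Q)$, since gluing $P\sqcup Q$ to a set of legs means
choosing which legs go to $P$ and which to $Q$, and then gluing each.
The two results agree by Lemma~\ref{lem:parts}(a). Finally
$\Upsilon(1)=1$, and $\Upsilon$ is bijective because $\chi$ and
$\partial_\Omega$ are. \qed

\subsection{Return to Lie algebras}
Lemma~\ref{lem:parts}(a) uses nothing about $P$ and $Q$ except
invariance. So they may be replaced by arbitrary elements of
$S(\frakg)^\frakg$, for a finite-dimensional metrized Lie algebra or
superalgebra $\frakg$. Words are then read in $U(\frakg)$ and wheels as
(super)traces in the adjoint representation, and the proof above shows
that the Duflo map of $\frakg$ is multiplicative. The metric is what
guarantees the relation $\tr(w^*)=\tr(w)$; the argument does not cover
Lie algebras without one.

\section{The Wheels Theorem}\label{sec:wheels}

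Let $Z$ be the framed Kontsevich integral. We identify diagrams on a
circle with $\cA$ in the usual way, and write $\nu\in\cA$ for the value
of $Z$ on the zero-framed unknot. It has constant term $1$ and involves
no vacuum components.

\begin{theorem}[Wheels]\label{thm:wheels}
$\nu=\chi(\Omega)$.
\end{theorem}

Let $s\in\cB$ be the strut, and $C=\chi(s)\in\cA$ the isolated chord. We
write $\doteq$ for equality modulo diagrams with a vacuum component.
This relation is compatible with products, with gluing, and with $\chi$.

\subsection{A property of $\Omega$}

\begin{lemma}\label{lem:eigen}
For every nonempty diagram $D\in\cB$ we have $\partial_D\Omega\doteq0$.
\end{lemma}

\begin{proof}
Taking constant terms in $R$ in Proposition~\ref{prop:main} gives
$\Omega(x+y)\equiv\Omega(x)\Omega(y)$. By Lemma~\ref{lem:parts}(b),
\[
 \partial_D\Omega=\langle D(y),\Omega(x+y)\rangle_y
 =\langle D(y),\Omega(y)\rangle_y\;\Omega .
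\]
The first factor on the right is a combination of nonempty vacuum
diagrams.
\end{proof}

\subsection{The $(2,1)$ cable of the unknot}\label{sec:cable}
Let $\Delta$ double a strand of a diagram, summing over all ways of
lifting the legs to the two copies. We use the following standard facts,
due to Le and Murakami.

\begin{enumerate}
\item[(Z1)] For each associator, $Z$ extends to parenthesized framed
oriented tangles, compatibly with composition and juxtaposition. Its
values on links do not depend on the associator \cite{LM1}.
\item[(Z2)] A positive crossing of two upward strands has value
$e^{t/2}$ followed by the transposition, where $t$ is the chord joining
the strands. Raising the framing of a component by one multiplies $Z$ by
$e^{C/2}$ on that component \cite{LM1}.
\item[(Z3)] For an even associator (and these exist), doubling any
component of a tangle applies $\Delta$ to its value
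\cite[Theorem~4.2]{LM2}.
\end{enumerate}

Define $\psi\colon\cA\to\cA$ by applying $\Delta$ and then joining the
two strands end to end. This operation sends the word $x^k$ to
$\sum_i\binom ki x^ix^{k-i}=2^kx^k$. So \eqref{eq:upsilon} gives the
well-known formula \cite{KSA}
\begin{equation}\label{eq:psi}
 \psi\chi(P)=2^k\chi(P)\qquad\text{if $P$ has $k$ legs.}
\end{equation}

\begin{lemma}\label{lem:cable}
$\psi(\nu e^{C/4})=\nu e^{C}$.
\end{lemma}

\begin{proof}
Use an even associator. Present the unknot as a cup followed by a cap,
double both, and insert a positive crossing on the two upward strands
between them. The result is an unknot with framing $+1$, whose value is
$\nu e^{C/2}$. By (Z1)--(Z3), this value is also obtained by closing up
$\Delta(\nu)e^{t/2}$ with a transposition.

We have $\Delta C=C_1+C_2+2t$, where $C_i$ is the isolated chord on the
$i$th strand. Isolated chords slide freely along their strands, so
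\[
 \Delta(\nu)e^{t/2}=\Delta(\nu e^{C/4})\,e^{-C_1/4}e^{-C_2/4}.
\]
Closing up with a transposition gives $\psi(\nu e^{C/4})e^{-C/2}$.
Equating the two values proves the lemma.
\end{proof}

\subsection{A symmetry. Proof of the Wheels theorem}\label{sec:symmetry}
For $p,q\in\QQ$ put
\[
 W(p,q)=\langle\Omega(px+y),\Omega(qx+y)\rangle_y\in\cB .
\]
The sum converges, since only finitely many terms have a given number of
trivalent vertices. Exchanging the two factors shows that
$W(p,q)=W(q,p)$.

\begin{lemma}\label{lem:gauss}
For $r\in\QQ$ we have
$\chi(\Omega)e^{rC}\doteq\chi\bigl(e^{rs}\,W(2r,1)\bigr)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:eigen} gives $\Upsilon(\Omega)\doteq\chi(\Omega)$. Also
$\Upsilon(s)\doteq C$, since gluing a wheel to a strut leaves no legs.
By Theorem~\ref{thm:wheeling},
$\chi(\Omega)e^{rC}\doteq\chi\partial_\Omega(e^{rs}\Omega)$. Now
$s(x+y)=s(x)+s(y)+2s_{xy}$, where $s_{xy}$ is the strut with one end of
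each label. Thus
\[
 \partial_\Omega(e^{rs}\Omega)=e^{rs(x)}\,
 \bigl\langle\Omega(y),\;
 e^{rs(y)}\,e^{2rs_{xy}}\,\Omega(x+y)\bigr\rangle_y .
\]
Glue the three factors on the right into $\Omega(y)$ one at a time. The
first replaces $\Omega$ by $\partial_{\exp(rs)}\Omega$, which is
$\doteq\Omega$ by Lemma~\ref{lem:eigen}. The second relabels any subset
of the legs as $x$, with a factor $2r$ for each, and so produces
$\Omega(2rx+y)$. The third then gives $W(2r,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wheels}]
Multiplying each diagram with $k$ legs by $2^k$ sends $e^{s/4}$ to $e^s$
and $W(\frac12,1)$ to $W(1,2)$. So \eqref{eq:psi} and
Lemma~\ref{lem:gauss} give
\[
 \psi\bigl(\chi(\Omega)e^{C/4}\bigr)
 \doteq\chi\bigl(e^{s}W(1,2)\bigr)
 =\chi\bigl(e^{s}W(2,1)\bigr)
 \doteq\chi(\Omega)e^{C}.
\]
Subtract this from Lemma~\ref{lem:cable}. The difference
$d=\nu-\chi(\Omega)$ then satisfies $\psi(de^{C/4})\doteq de^{C}$. It
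has no constant term and involves no vacuum components.

If $d\ne0$, its part $d_m$ of lowest degree satisfies $\psi d_m=d_m$.
But $\chi^{-1}d_m$ is a combination of diagrams with at least one leg.
By \eqref{eq:psi}, the eigenvalues of $\psi$ on the span of the
corresponding elements of $\cA$ are the numbers $2^k$ with $k\ge1$.
Hence $d_m=0$, a contradiction.
\end{proof}

\end{document}
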